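\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\newtheorem{fact}[lem]{Fact}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\theoremstyle{remark}
\newtheorem{rem}[lem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\diam}{diam}

\begin{document}
\title[The sharp diameter bound for Sasaki manifolds]
{The sharp diameter bound for Sasaki manifolds \\ with positive transverse Ricci curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the optimal constant in the Myers type theorem of Nitta and Sekiya. A complete Sasaki manifold of dimension $2n+1$ with $Ric^{T}\geq \tau g^{T}$, $\tau>0$, has Carnot--Carath\'eodory diameter at most $\pi\sqrt{(2n+2)/\tau}$, and equality characterizes the Berger sphere. The same hypothesis gives a sharp bound for the cut time of every normal geodesic. These results come from a strengthening of Myers' theorem: the curve of length at most $\pi$ joining two given points can be chosen orthogonal to any prescribed Killing vector field.
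\end{abstract}
\maketitle

\section{Introduction}
Let $(S,g)$ be a {\it Sasaki manifold} of dimension $2n+1$, so that the Riemannian cone over $S$ is K\"ahler. Besides the Riemannian distance $d$, it carries the {\it Carnot--Carath\'eodory distance} $d_{D}\geq d$, which is measured along curves tangent to the contact distribution $D$. Nitta and Sekiya \cite[Theorems A and 3.1]{NS} proved that if $S$ is complete and its transverse Ricci curvature satisfies $Ric^{T}\geq\tau g^{T}$ with $\tau>0$, then
\begin{equation}\label{old}
\diam(S,g)\leq\diam(S,d_{D})\leq \pi\sqrt{\frac{8n-4}{\tau}}.
\end{equation}

The aim of this paper is to replace (\ref{old}) by the optimal estimate and to determine the case of equality. We write $S^{2n+1}_{\tau}$ for the {\it Berger sphere} with $Ric^{T}=\tau g^{T}$ (see Section \ref{homothety}). For $\tau=2n+2$ it is the unit sphere.

\begin{mainthm}\label{A}
Let $(S,g)$ be a complete Sasaki manifold of dimension $2n+1$ with $Ric^{T}\geq\tau g^{T}$, where $\tau>0$. Then
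\begin{equation*}
\diam(S,g)\leq\diam(S,d_{D})\leq\pi\sqrt{\frac{2n+2}{\tau}}.
\end{equation*}
The second inequality is an equality if and only if $S$ is isomorphic to $S^{2n+1}_{\tau}$. Both inequalities are equalities if and only if, in addition, $\tau\leq 2n+2$.
\end{mainthm}

Thus the constant cannot be lowered in any dimension, for either distance. It agrees with (\ref{old}) only for $n=1$, a case that goes back to Rumin \cite{Ru} and Hughen \cite{Hu}. Under the Ricci bound alone, Baudoin and Garofalo \cite{BaG} and Lee \cite{Lee} later obtained diameter estimates by other methods, with constants that are not sharp. One can also approach the problem through the Sobolev inequality of Jerison and Lee, whose method was extended to Sasaki manifolds by Wang \cite{Wa}. But even the optimal Sobolev constant, inserted in the diameter estimate of Bakry and Ledoux \cite{BL}, misses Theorem \ref{A} by the factor $\sqrt{1+1/n}$.

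The sharp estimates previously known for $n\geq2$ need a lower bound on the transverse holomorphic sectional curvature, or on the Ricci curvature with that term removed. See Lee and Li \cite{LL}, Agrachev, Barilari and Rizzi \cite{ABR}, Baudoin, Grong, Kuwada and Thalmaier \cite{BGKT}, and, for the Riemannian distance, Li \cite{Li}. Neither of these bounds follows from a lower bound on $Ric^{T}$.

Theorem \ref{A} has two refinements, each of which contains the diameter bound. Let $\eta$ be the contact form and $\Phi$ the complex structure of $D$. Put $\kappa=\tau/(2n+2)$, and let $\hat d$ be the distance of the metric $\hat g=\kappa g^{T}+\kappa^{2}\eta\otimes\eta$.

\begin{mainthm}\label{B}
Under the hypotheses of Theorem \ref{A} the following hold.
\begin{enumerate}
\item For all $p,q\in S$ we have $\kappa\, d_{D}(p,q)^{2}\leq\hat d(p,q)\bigl(2\pi-\hat d(p,q)\bigr)$.
\item Let $\gamma:[0,l]\to S$ be a unit speed normal geodesic, with $\nabla_{\dot\gamma}\dot\gamma=-2\alpha_{0}\Phi(\dot\gamma)$. If $\gamma$ is minimizing for $d_{D}$, then
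\begin{equation*}
l\leq\frac{\pi}{\sqrt{\kappa+\alpha_{0}^{2}}}.
\end{equation*}
\end{enumerate}
On $S^{2n+1}_{\tau}$, equality holds in {\rm (1)} whenever $p$ and $q$ lie on the same Reeb orbit, and the bound in {\rm (2)} is attained for every $\alpha_{0}$.
\end{mainthm}

Part (1) is a sharp counterpart, in positive curvature, of the comparison between $d_{D}$ and $d$ due to Baudoin and Bonnefont \cite{BB}.

The proofs use neither the sub-Riemannian second variation nor the integrability of $\Phi$. They rest on an argument which applies to an arbitrary Killing vector field.

\begin{mainthm}\label{C}
Let $(M,g)$ be a complete Riemannian manifold of dimension $m\geq2$ with $Ric\geq(m-1)g$, and let $K$ be a Killing vector field on $M$. Then any two points of $M$ are joined by a Lipschitz curve of length at most $\pi$ which is almost everywhere orthogonal to $K$.
\end{mainthm}

For $K=0$ this is Myers' theorem \cite{My}. Curves orthogonal to a singular Riemannian foliation were studied in positive sectional curvature by Wilking \cite{Wi}, and Shi \cite{Sh} proved the bound $\pi$ for certain classes of foliations of the unit sphere.

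Myers' argument shows that a curve longer than $\pi$ is not even a local minimizer of length. We use this to move the end point of a curve along an orbit of $K$, keeping the length under control, until the curve can be made horizontal with the required end points. Moving an end point while shortening the curve is a familiar device in the quantitative Morse theory of Nabutovsky and Rotman \cite{NR}, and Rotman \cite{Ro} combines it with positive Ricci curvature. The reduction of a transverse Ricci bound to a Riemannian one by Tanno's $D$-homothetic deformation \cite{T} is due to Hasegawa and Seino \cite{HS}, and it also appears in \cite[Section 5]{NS}.

Section 2 collects the facts needed from Sasakian geometry. In Section 3 we prove Theorem \ref{C} and refine it for Killing fields of unit length. Theorems \ref{A} and \ref{B} are deduced in Section 4. Section 5 discusses the scope of the results.

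\section{Review of Sasakian geometry}
\subsection{Sasaki manifolds}
All manifolds are connected and without boundary. Our conventions are those of \cite{NS}, and \cite{BG} is a general reference. The Reeb vector field $\xi$ of a Sasaki manifold $(S,g)$ is a Killing field of unit length. Together with $g$ it determines
\begin{equation*}
\eta=g(\xi,\cdot),\qquad D=\ker\eta,\qquad \Phi=\nabla\xi,
\end{equation*}
and these satisfy
\begin{equation}\label{structure}
\Phi^{2}=-{\rm id}+\eta\otimes\xi,\qquad d\eta(X,Y)=2g(\Phi X,Y).
\end{equation}
The transverse metric is $g^{T}=g-\eta\otimes\eta$. Its Levi-Civita connection and Ricci tensor are denoted by $\nabla^{T}$ and $Ric^{T}$. By \cite[Section 7.3]{BG},
\begin{equation}\label{ricci}
Ric(\xi,\cdot)=2n\eta,\qquad Ric(X,Y)=Ric^{T}(X,Y)-2g(X,Y)\quad(X,Y\in D).
\end{equation}

\subsection{Horizontal curves}
By a {\it curve} we mean a Lipschitz map from a compact interval, and we write $L(\gamma)$ for its length. Every curve can be reparametrized with constant speed on $[0,1]$. This changes neither its length nor the integrals of $1$-forms over it.

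A curve in $S$ is {\it horizontal} if $\dot\gamma\in D$ almost everywhere, and $d_{D}(p,q)$ is the infimum of the lengths of horizontal curves from $p$ to $q$. A {\it normal geodesic} is a smooth horizontal curve which satisfies
\begin{equation}\label{normal}
\nabla_{\dot\gamma}\dot\gamma=-2\alpha_{0}\Phi(\dot\gamma)
\end{equation}
for a constant $\alpha_{0}$ \cite[Section 3.1]{NS}. On a complete Sasaki manifold $d_{D}$ is realized by normal geodesics (see \cite{M}), so piecewise smooth curves define the same distance. For a smooth horizontal curve we have $g(\nabla_{\dot\gamma}\dot\gamma,\xi)=-g(\dot\gamma,\Phi\dot\gamma)=0$. Hence $\nabla$ may be replaced by $\nabla^{T}$ in (\ref{normal}).

\subsection{$D$-homothetic deformations}\label{homothety}
For a constant $\kappa>0$, the formulas
\begin{equation}\label{deformation}
\hat g=\kappa g^{T}+\kappa^{2}\eta\otimes\eta,\qquad\hat\xi=\kappa^{-1}\xi,\qquad\hat\eta=\kappa\eta,\qquad\hat\Phi=\Phi
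\end{equation}
define another Sasakian structure on $S$ \cite{T}. The distribution $D$ is unchanged, and the transverse metric is multiplied by $\kappa$. Therefore $\nabla^{T}$ and $Ric^{T}$ are unchanged, and
\begin{equation}\label{scaling}
\hat d_{D}=\sqrt{\kappa}\,d_{D}.
\end{equation}
A unit speed normal geodesic of length $l$ with parameter $\alpha_{0}$ becomes, after reparametrization by arc length, one of length $\sqrt{\kappa}\,l$ with parameter $\alpha_{0}/\sqrt{\kappa}$.

\begin{lem}[cf.\ \cite{HS}]\label{normalize}
Suppose that $g$ is complete and $Ric^{T}\geq\tau g^{T}$ with $\tau>0$. If $\kappa=\tau/(2n+2)$, then $\hat g$ is complete and $Ric_{\hat g}\geq 2n\hat g$.
\end{lem}
\begin{proof}
We have $\hat g\geq\min(\kappa,\kappa^{2})g$, so $\hat g$ is complete. Since $Ric^{T}\geq(2n+2)\hat g^{T}$, the curvature bound follows from (\ref{ricci}) applied to $\hat g$.
\end{proof}

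The unit sphere $(S^{2n+1},g_{0})\subset\mathbb{C}^{n+1}$ is a Sasaki manifold with Reeb field $\xi_{0}(x)=\sqrt{-1}\,x$ and $Ric^{T}=(2n+2)g_{0}^{T}$. For $\kappa=\tau/(2n+2)$, the Berger sphere $S^{2n+1}_{\tau}$ is its deformation with parameter $\kappa^{-1}$. Its metric is
\begin{equation}\label{berger}
g=\kappa^{-1}g_{0}^{T}+\kappa^{-2}\eta_{0}\otimes\eta_{0}.
\end{equation}

\section{A length bound for curves orthogonal to a Killing field}
Throughout this section $(M,g)$ is a complete Riemannian manifold of dimension $m\geq2$ with $Ric\geq(m-1)g$. By Myers' theorem $M$ is compact and $\diam(M,g)\leq\pi$.

Given a Killing field $K$, we denote its flow by $\varphi_{s}$ and call a curve {\it horizontal} if it is almost everywhere orthogonal to $K$. Let $d_{K}(p,q)\in[0,\infty]$ be the infimum of the lengths of horizontal curves from $p$ to $q$. Along with Theorem \ref{C} we prove the following.

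\begin{thm}\label{unit}
Let $\xi$ be a Killing field of unit length on $M$, and let $p,q\in M$.
\begin{enumerate}
\item $d_{\xi}(p,q)^{2}\leq\pi^{2}-\bigl(\pi-d(p,q)\bigr)^{2}$.
\item The function $s\mapsto\sqrt{\pi^{2}-d_{\xi}(p,\varphi_{s}(q))^{2}}$ is $1$-Lipschitz on $\mathbb{R}$.
\end{enumerate}
\end{thm}

\subsection{Limits and shortenings of curves}
We begin with a standard compactness statement.

\begin{lem}\label{compact}
Let $\gamma_{j}:[0,1]\to M$ be constant speed curves with $\limsup_{j}L(\gamma_{j})\leq R<\infty$. Then a subsequence converges uniformly to a curve $\gamma$ with $L(\gamma)\leq R$. Along this subsequence,
\begin{equation*}
\int_{\gamma_{j}|_{I}}\beta\longrightarrow\int_{\gamma|_{I}}\beta
\end{equation*}
for every smooth $1$-form $\beta$ and every closed interval $I\subset[0,1]$.
\end{lem}
\begin{proof}
The Arzel\`a--Ascoli theorem gives a uniformly convergent subsequence, and the limit is $R$-Lipschitz. After subdividing $I$ we may work in a single chart. There the derivatives $\dot\gamma_{j}$ are bounded in $L^{\infty}$ and converge to $\dot\gamma$ as distributions, hence weakly in $L^{2}$. The coefficients of $\beta$ along $\gamma_{j}$ converge uniformly, so the integrals converge.
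\end{proof}

A curve is horizontal exactly when the integral of $g(K,\cdot)$ over each of its subarcs vanishes. Lemma \ref{compact} therefore shows that $d_{K}(p,q)$ is attained whenever it is finite.

The next lemma is Myers' argument, in the form in which we need it.

\begin{lem}\label{shorten}
Let $\beta$ be a smooth $1$-form, let $\delta>0$, and let $\gamma$ be a curve with $L(\gamma)>\pi$. Then there is a curve $\gamma'$ with the same end points such that
\begin{equation*}
L(\gamma')<L(\gamma),\qquad\Bigl|\int_{\gamma'}\beta-\int_{\gamma}\beta\Bigr|<\delta.
\end{equation*}
\end{lem}
\begin{proof}
Parametrize $\gamma$ by arc length on $[0,l]$, and choose $r>0$ with $2r\max|\beta|<\delta$. If some subarc of length at most $r$ is not minimizing, replace it by a minimizing geodesic. The length decreases, and the integral of $\beta$ changes by at most $2r\max|\beta|$.

Otherwise $\gamma$ is a smooth geodesic. Let $E_{1},\dots,E_{m-1}$ be parallel orthonormal fields normal to $\gamma$. Put $V_{i}=\sin(\pi t/l)E_{i}$, and let $\gamma_{i,s}(t)=\exp_{\gamma(t)}(sV_{i}(t))$. The first variations of length vanish, and the second variation formula gives
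\begin{align*}
\sum_{i=1}^{m-1}\frac{d^{2}}{ds^{2}}\Big|_{s=0}L(\gamma_{i,s})
&=\int_{0}^{l}\Bigl\{(m-1)\frac{\pi^{2}}{l^{2}}\cos^{2}\frac{\pi t}{l}-Ric(\dot\gamma,\dot\gamma)\sin^{2}\frac{\pi t}{l}\Bigr\}dt\\
&\leq\frac{(m-1)l}{2}\Bigl(\frac{\pi^{2}}{l^{2}}-1\Bigr)<0.
\end{align*}
Hence, for some $i$, the curve $\gamma_{i,s}$ is shorter than $\gamma$ for all small $s\neq0$. The integral of $\beta$ over $\gamma_{i,s}$ is continuous in $s$, so we may take $\gamma'=\gamma_{i,s}$ with $s$ small.
\end{proof}

\subsection{A variational problem with a moving end point}
The following proposition is the main step. It converts an inequality constraint into an equality without losing the length bound $\pi$.

\begin{prop}\label{key}
Let $\beta$ be a smooth $1$-form, $w:\mathbb{R}\to M$ a smooth map, and $p\in M$. Suppose that for some $c_{0}\in\mathbb{R}$ there is a curve $\gamma_{0}$ from $p$ to $w(c_{0})$ with
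\begin{equation*}
L(\gamma_{0})\leq\pi,\qquad\int_{\gamma_{0}}\beta\geq c_{0}.
\end{equation*}
Then there are $c\geq c_{0}$ and a curve $\gamma$ from $p$ to $w(c)$ with
\begin{equation*}
L(\gamma)\leq\pi,\qquad\int_{\gamma}\beta=c.
\end{equation*}
\end{prop}
\begin{proof}
Fix $R>\pi$. Let $\mathcal{A}_{R}$ be the set of pairs $(\gamma,c)$ such that $\gamma$ is a curve from $p$ to $w(c)$ and
\begin{equation*}
L(\gamma)\leq R,\qquad\int_{\gamma}\beta\geq c.
\end{equation*}
This set contains $(\gamma_{0},c_{0})$, and $c\leq R\max|\beta|$ for all its elements. Applying Lemma \ref{compact} to a maximizing sequence, we find $(\gamma_{R},c_{R})\in\mathcal{A}_{R}$ for which $c_{R}$ is as large as possible. We claim that
\begin{equation}\label{active}
\int_{\gamma_{R}}\beta=c_{R}.
\end{equation}

Suppose instead that $\int_{\gamma_{R}}\beta>c_{R}$. Then there is a curve $\gamma'$ from $p$ to $w(c_{R})$ with
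\begin{equation}\label{strict}
L(\gamma')<R,\qquad\int_{\gamma'}\beta>c_{R}.
\end{equation}
Indeed, if $L(\gamma_{R})<R$ we take $\gamma'=\gamma_{R}$, and if $L(\gamma_{R})=R>\pi$ we use Lemma \ref{shorten}. Let $\gamma_{\varepsilon}'$ be $\gamma'$ followed by the arc $w|_{[c_{R},c_{R}+\varepsilon]}$. Both inequalities in (\ref{strict}) are strict, so $(\gamma_{\varepsilon}',c_{R}+\varepsilon)\in\mathcal{A}_{R}$ for small $\varepsilon>0$. This contradicts the maximality of $c_{R}$ and proves (\ref{active}).

Now let $R$ decrease to $\pi$. Since $c_{0}\leq c_{R}\leq R\max|\beta|$, Lemma \ref{compact} provides a sequence of values of $R$ along which $(\gamma_{R},c_{R})$ converges. By (\ref{active}), the limit $(\gamma,c)$ has the required properties.
\end{proof}

\subsection{A proof of Theorem \ref{C}}
Let $\gamma:[0,1]\to M$ be a curve and $f:[0,1]\to\mathbb{R}$ a Lipschitz function. The curve $\sigma(t)=\varphi_{f(t)}(\gamma(t))$ has velocity $(\varphi_{f(t)})_{*}(\dot\gamma+\dot fK)$ almost everywhere. The flow preserves $g$ and $K$, so
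\begin{equation}\label{slide}
|\dot\sigma|=|\dot\gamma+\dot fK|,\qquad g(\dot\sigma,K)=g(\dot\gamma+\dot fK,K).
\end{equation}

Fix $p,q\in M$ and $\varepsilon>0$, and put
\begin{equation*}
\beta=\frac{g(K,\cdot)}{|K|^{2}+\varepsilon^{2}},\qquad w(c)=\varphi_{c}(q),\qquad c_{0}=-\pi\max|\beta|.
\end{equation*}
A minimizing geodesic $\gamma_{0}$ from $p$ to $w(c_{0})$ has length at most $\pi$, and therefore $\int_{\gamma_{0}}\beta\geq c_{0}$. Proposition \ref{key} gives a number $c$ and a curve $\gamma:[0,1]\to M$ from $p$ to $\varphi_{c}(q)$ with $L(\gamma)\leq\pi$ and $\int_{\gamma}\beta=c$. Define
\begin{equation*}
f(t)=-\int_{\gamma|_{[0,t]}}\beta,\qquad\sigma_{\varepsilon}(t)=\varphi_{f(t)}(\gamma(t)).
\end{equation*}
Since $f(0)=0$ and $f(1)=-c$, the curve $\sigma_{\varepsilon}$ joins $p$ to $q$.

The vector $\dot\gamma+\dot fK$ is obtained from $\dot\gamma$ by multiplying its component along $K$ by $\varepsilon^{2}/(|K|^{2}+\varepsilon^{2})$. By (\ref{slide}),
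\begin{equation*}
|\dot\sigma_{\varepsilon}|\leq|\dot\gamma|,\qquad|g(\dot\sigma_{\varepsilon},K)|\leq\frac{\varepsilon^{2}|K|}{|K|^{2}+\varepsilon^{2}}|\dot\gamma|\leq\frac{\varepsilon}{2}|\dot\gamma|.
\end{equation*}
Thus $L(\sigma_{\varepsilon})\leq\pi$, and the integral of $g(K,\cdot)$ over any subarc of $\sigma_{\varepsilon}$ has absolute value at most $\pi\varepsilon/2$. Reparametrize these curves with constant speed and let $\varepsilon\to0$. Lemma \ref{compact} yields a curve from $p$ to $q$ of length at most $\pi$, on every subarc of which the integral of $g(K,\cdot)$ vanishes. This curve is horizontal. \qed

\subsection{A proof of Theorem \ref{unit}}
Let $K=\xi$ have unit length, and put $\eta=g(\xi,\cdot)$.

\begin{lem}\label{pythagoras}
Let $x,y\in M$.
\begin{enumerate}
\item If $\gamma$ is a curve from $x$ to $y$ and $v=\int_{\gamma}\eta$, then
\begin{equation*}
d_{\xi}(x,\varphi_{-v}(y))^{2}+v^{2}\leq L(\gamma)^{2}.
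\end{equation*}
\item If $x$ and $y$ are joined by a horizontal curve of length $l$, then for every $v\in\mathbb{R}$ there is a curve $\gamma$ from $x$ to $\varphi_{v}(y)$ with $L(\gamma)^{2}=l^{2}+v^{2}$ and $\int_{\gamma}\eta=v$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Apply (\ref{slide}) with $f(t)=-\int_{\gamma|_{[0,t]}}\eta$. The resulting curve $\sigma$ is horizontal, it joins $x$ to $\varphi_{-v}(y)$, and $|\dot\gamma|^{2}=|\dot\sigma|^{2}+\eta(\dot\gamma)^{2}$. The triangle inequality in $\mathbb{R}^{2}$ gives
\begin{equation*}
L(\gamma)=\int_{0}^{1}\sqrt{|\dot\sigma|^{2}+\eta(\dot\gamma)^{2}}\,dt\geq\sqrt{L(\sigma)^{2}+v^{2}}.
\end{equation*}

(2) Parametrize the horizontal curve with constant speed on $[0,1]$ and apply (\ref{slide}) with $f(t)=vt$.
\end{proof}

Fix $p\in M$. By Theorem \ref{C} we may define
\begin{equation*}
a(x)=\sqrt{\pi^{2}-d_{\xi}(p,x)^{2}}\qquad(x\in M).
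\end{equation*}
This function does not change when $\xi$ is replaced by $-\xi$.

\begin{lem}\label{lower}
Let $q\in M$ and $c_{0}\geq0$. If there is a curve $\gamma_{0}$ from $p$ to $\varphi_{c_{0}}(q)$ with $L(\gamma_{0})\leq\pi$ and $\int_{\gamma_{0}}\eta\geq c_{0}$, then $a(q)\geq c_{0}$.
\end{lem}
\begin{proof}
Apply Proposition \ref{key} with $\beta=\eta$ and $w(c)=\varphi_{c}(q)$. We obtain $c\geq c_{0}$ and a curve $\gamma$ from $p$ to $\varphi_{c}(q)$ with $L(\gamma)\leq\pi$ and $\int_{\gamma}\eta=c$. By Lemma \ref{pythagoras} (1), $d_{\xi}(p,q)^{2}+c^{2}\leq\pi^{2}$.
\end{proof}

To prove Theorem \ref{unit} (1), take a minimizing geodesic from $p$ to $q$. Replacing $\xi$ by $-\xi$ if necessary, we may assume that the integral of $\eta$ over it is nonnegative. Put $c_{0}=\pi-d(p,q)\geq0$, and continue the geodesic by the arc $\varphi_{s}(q)$, $0\leq s\leq c_{0}$. The resulting curve has length $\pi$, and the integral of $\eta$ over it is at least $c_{0}$. Lemma \ref{lower} gives $a(q)\geq\pi-d(p,q)$, which is (1).

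For (2) we show that
\begin{equation}\label{oneside}
a(q)\geq a(\varphi_{-s}(q))-s\qquad(q\in M,\ s\geq0).
\end{equation}
Put $v=a(\varphi_{-s}(q))$. We may assume that $v>s$. A shortest horizontal curve from $p$ to $\varphi_{-s}(q)$ has length $\sqrt{\pi^{2}-v^{2}}$. By Lemma \ref{pythagoras} (2), there is a curve of length $\pi$ from $p$ to $\varphi_{v-s}(q)$ over which $\eta$ has integral $v\geq v-s$. Lemma \ref{lower} with $c_{0}=v-s$ now gives (\ref{oneside}).

The same argument for $-\xi$ gives $a(q)\geq a(\varphi_{s}(q))-s$. Since $q$ is arbitrary, these two inequalities prove (2). \qed

\section{Proofs of Theorems \ref{A} and \ref{B}}
Let $(S,g)$ be as in Theorem \ref{A}. Put $\kappa=\tau/(2n+2)$, and consider the deformation (\ref{deformation}). By Lemma \ref{normalize}, the results of Section 3 apply to $(S,\hat g)$, with $m=2n+1$ and the unit Killing field $\hat\xi$. The corresponding horizontal distance is $\hat d_{D}=\sqrt{\kappa}\,d_{D}$.

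\subsection{The diameter and the case of equality}
Theorem \ref{unit} (1) reads
\begin{equation}\label{comparison}
\kappa\,d_{D}(p,q)^{2}\leq\pi^{2}-\bigl(\pi-\hat d(p,q)\bigr)^{2}.
\end{equation}
This is Theorem \ref{B} (1). Since $d\leq d_{D}$, it also gives the inequalities of Theorem \ref{A}. For the case of equality we use Cheng's maximal diameter theorem.

\begin{fact}[Cheng \cite{Ch}]\label{cheng}
A complete Riemannian manifold of dimension $m\geq2$ with $Ric\geq(m-1)g$ and diameter $\pi$ is isometric to the unit sphere.
\end{fact}

Suppose that $\diam(S,d_{D})=\pi/\sqrt{\kappa}$. Then (\ref{comparison}) forces $\diam(S,\hat g)=\pi$. By Fact \ref{cheng} we may identify $(S,\hat g)$ with the unit sphere in $\mathbb{R}^{2n+2}$. The Killing field $\hat\xi$ has the form $\hat\xi(x)=Ax$ with $A$ skew-symmetric. Since $|\hat\xi|=1$, the matrix $A$ is also orthogonal, and so $A^{2}=-{\rm id}$. Hence there is an isometric identification $\mathbb{R}^{2n+2}=\mathbb{C}^{n+1}$ under which $\hat\xi=\xi_{0}$. The metric and the Reeb field determine the Sasakian structure. Undoing the deformation, we conclude that $S$ is isomorphic to $S^{2n+1}_{\tau}$.

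Conversely, on $S^{2n+1}_{\tau}$ we have $\hat g=g_{0}$. So $\sqrt{\kappa}\,d_{D}(p,-p)\geq\hat d(p,-p)=\pi$, and the bound for $d_{D}$ is attained.

It remains to decide when $\diam(S^{2n+1}_{\tau},g)=\pi/\sqrt{\kappa}$. By (\ref{berger}),
\begin{equation*}
\kappa g=g_{0}^{T}+\kappa^{-1}\eta_{0}\otimes\eta_{0}.
\end{equation*}
If $\kappa\leq1$, then $\kappa g\geq g_{0}$, and equality holds. If $\kappa>1$, then $\kappa g\leq g_{0}$, so points which are not antipodal have $\kappa g$-distance less than $\pi$. Antipodal points are joined by half of a Reeb orbit, whose $\kappa g$-length is $\pi/\sqrt{\kappa}<\pi$. By compactness, the diameter of $\kappa g$ is then less than $\pi$. Theorem \ref{A} is proved. \qed

\subsection{The cut time}
We now prove Theorem \ref{B} (2). By the scaling rules of Section \ref{homothety}, we may assume that $\kappa=1$. Put $p=\gamma(0)$ and $q=\gamma(l)$, and let $a(x)=\sqrt{\pi^{2}-d_{D}(p,x)^{2}}$ as before. Since $\gamma$ is minimizing, $a(q)^{2}=\pi^{2}-l^{2}$.

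Choose a smooth function $h$ on $[0,l]$ with $h(0)=h(l)=0$ and $\int_{0}^{l}h\,dt=1/2$. Put
\begin{equation*}
V=h\,\Phi(\dot\gamma),\qquad\gamma_{s}(t)=\exp_{\gamma(t)}(sV(t)),\qquad v(s)=\int_{\gamma_{s}}\eta.
\end{equation*}
The curves $\gamma_{s}$ join $p$ to $q$, and they need not be horizontal. We have $v(0)=0$. By (\ref{structure}) and (\ref{normal}),
\begin{equation*}
v'(0)=\int_{0}^{l}d\eta(V,\dot\gamma)\,dt=-1,\qquad
\frac{d}{ds}\Big|_{s=0}L(\gamma_{s})=-\int_{0}^{l}g(V,\nabla_{\dot\gamma}\dot\gamma)\,dt=\alpha_{0}.
\end{equation*}
Lemma \ref{pythagoras} (1) gives $d_{D}(p,\varphi_{-v(s)}(q))\leq L(\gamma_{s})$. Combining this with Theorem \ref{unit} (2), we obtain
\begin{equation*}
\pi^{2}-L(\gamma_{s})^{2}\leq a\bigl(\varphi_{-v(s)}(q)\bigr)^{2}\leq\bigl(a(q)+|v(s)|\bigr)^{2}.
\end{equation*}
Expanding both ends at $s=0$ gives
\begin{equation*}
-2l\alpha_{0}s\leq2a(q)|s|+O(s^{2}).
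\end{equation*}
As $s$ may have either sign, $l|\alpha_{0}|\leq a(q)$. Squaring, we find $l^{2}(1+\alpha_{0}^{2})\leq\pi^{2}$, as required.

\subsection{The model space}
Finally we verify the last assertion of Theorem \ref{B}. Again it is enough to treat the unit sphere. Fix a point $p$, a unit vector $X\in D_{p}$ and $\alpha_{0}\in\mathbb{R}$, and put $\omega=\sqrt{1+\alpha_{0}^{2}}$. Let $\rho(t)$ be the great circle with $\rho(0)=p$ and $\dot\rho(0)=X+\alpha_{0}\xi_{0}$. It has speed $\omega$, and $\eta_{0}(\dot\rho)\equiv\alpha_{0}$ because $\xi_{0}$ is a Killing field. By (\ref{slide}), the curve
\begin{equation*}
\gamma(t)=e^{-\sqrt{-1}\alpha_{0}t}\rho(t)
\end{equation*}
is horizontal and has unit speed. From $\ddot\rho=-\omega^{2}\rho$ we get $\ddot\gamma=-2\alpha_{0}\sqrt{-1}\,\dot\gamma-\gamma$, so $\gamma$ satisfies (\ref{normal}).

Put $v=\pi\alpha_{0}/\omega$ and $q=\gamma(\pi/\omega)=\varphi_{-v}(-p)$. By Lemma \ref{pythagoras} (2), a horizontal curve of length $l$ from $p$ to $q$ produces a curve of length $\sqrt{l^{2}+v^{2}}$ from $p$ to $-p$. Hence $l^{2}\geq\pi^{2}-v^{2}=\pi^{2}/\omega^{2}$. Thus $\gamma$ is minimizing on $[0,\pi/\omega]$, and the bound in Theorem \ref{B} (2) is attained.

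Moreover $d(p,q)=\pi-|v|$ and $d_{D}(p,q)^{2}=\pi^{2}-v^{2}$, so equality holds in (\ref{comparison}). As $\alpha_{0}$ ranges over $\mathbb{R}$, the point $q$ runs through all points of the Reeb orbit of $p$ other than $p$. This finishes the proof of Theorem \ref{B}. \qed

\section{Concluding remarks}
\begin{rem}
In \cite{NS} the diameter bound is applied along the continuity method, to Sasaki metrics with $Ric^{T}\geq t(2n+2)g^{T}$ and $0<t\leq1$. For such metrics Theorem \ref{A} gives
\begin{equation*}
\diam(S,g)\leq\frac{\pi}{\sqrt{t}}.
\end{equation*}
This bound is independent of the dimension, and it is the best one that the curvature inequality implies, for each $t$.
\end{rem}

\begin{rem}
Besides the fact that $\xi$ is a unit Killing field, our proofs use only (\ref{structure}), (\ref{ricci}) and the deformation (\ref{deformation}). All of these are available on $K$-contact manifolds \cite[Section 7.3]{BG}. Theorems \ref{A} and \ref{B}, including the characterization of equality, therefore hold for complete $K$-contact manifolds with $Ric^{T}\geq\tau g^{T}$.
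\end{rem}

\begin{rem}
Theorem \ref{A} determines the largest Carnot--Carath\'eodory diameter for every $\tau>0$, and the largest Riemannian diameter for $\tau\leq2n+2$. We do not determine the supremum of the Riemannian diameters for a fixed $\tau>2n+2$.

For $n\geq2$ and large $\tau$, that supremum is not given by the Berger sphere. Indeed, $S^{2n+1}_{\tau}$ fibers over a complex projective space of diameter $\pi\sqrt{(n+1)/(2\tau)}$, with fibers of length $2\pi/\kappa$. Its diameter is therefore at most $\pi\sqrt{(n+1)/(2\tau)}+O(\tau^{-1})$. On the other hand, a Sasakian circle bundle over $(\mathbb{CP}^{1})^{n}$ with $Ric^{T}=\tau g^{T}$ has diameter at least $\pi\sqrt{n/\tau}$. As $\tau\to\infty$ the Reeb direction collapses, and one meets the problem of the optimal Myers constant for K\"ahler manifolds. See \cite{CWW} for recent estimates on that problem.
\end{rem}

\end{document}
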